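\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\G}{\Gamma}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sd}{\operatorname{sd}}

\title{The highest rank of a self-dual alternating string C-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all sufficiently large $n$, a self-dual string C-group for $A_n$ is shown to have rank at most $2\lfloor (n-3)/4\rfloor$. In particular, the string C-groups of highest rank for $A_n$ are never self-dual when $n$ is large. The bound is attained for $n\equiv 0,1,3,6,7 \pmod 8$. It is within two of the true value for $n\equiv 2,4\pmod 8$, and within five for $n\equiv5\pmod 8$.
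\end{abstract}

\section{Introduction}

In~\cite{CM}, Cunningham and Mixer ask for the highest rank of a self-dual string C-group (equivalently, a self-dual regular polytope) with group $A_n$. We call this rank $\sd(n)$. Without self-duality, the highest rank for $n\ge12$ is $\lfloor (n-1)/2\rfloor$ by~\cite{CFLM}, and every rank from three up to this value occurs~\cite{FL,Mixer}. In~\cite{CM}, $\sd(n)$ was computed for $n\le 19$, and the data suggested that $\sd(n)\le\lfloor (n-1)/2\rfloor-1$ for all $n\ge13$. It was also proved there that $\sd(n)\ge (n-3)/2$ when $n\ge15$ and $n\equiv3\pmod4$. We know of no earlier exact value for $n\ge 20$, and of no earlier families of rank close to $n/2$ in the other residue classes.

Here we prove the suggested inequality for all sufficiently large $n$, in the stronger form $\sd(n)\le2\lfloor (n-3)/4\rfloor$. We show that equality holds in five of the eight residue classes modulo $8$. In the other three we determine $\sd(n)$ only up to a small additive constant.

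The starting point is an idea of Mixer~\cite[Section 6]{Mixer}: a tail can be attached to a permutation representation graph without losing the intersection property, provided that the parabolic subgroups are large on the orbit of the point of attachment. Our examples are obtained by attaching tails with two rows, called ladders, to a small symmetric core. For the upper bound we show that every graph of high rank contains a ladder, and then study what can lie between a ladder and its dual. We also use vertex gluing, from~\cite{CM} (see~\cite{LM} for symmetric groups), and fracture edges and splits, from~\cite{CFLM,CFL}.

Section~\ref{s2} fixes notation, and Section~\ref{s3} treats gluing and ladders. Sections~\ref{s4} and~\ref{s5} give the examples of odd and even degree. Ladders are shown to exist in Section~\ref{s6}, and the upper bound is proved in Section~\ref{s7}. The results are combined in Section~\ref{s8}.

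\section{Background and Basic Notions}\label{s2}

An \emph{sggi} of rank $r$ is a group $\G$ generated by $r$ involutions $\rho_i$, such that $\rho_i$ and $\rho_j$ commute whenever $|i-j|\ge2$. The \emph{labels} $i$ are consecutive elements of $\mathbb Z$ or of $\mathbb Z+\frac12$. It is a \emph{string C-group} if
$\langle\rho_i: i\in I\rangle\cap\langle\rho_i: i\in J\rangle=\langle\rho_i:i\in I\cap J\rangle$ for all $I,J$. It is \emph{self-dual} if an automorphism reverses the order of the generators. We write
\[
\G_{[a,b]}=\langle\rho_i:a\le i\le b\rangle,\quad L_b=\langle\rho_i:i\le b\rangle,\quad R_a=\langle\rho_i:i\ge a\rangle,\quad \G_k=L_{k-1}R_{k+1}.
\]
Our groups act on the right on a finite set $\Omega$. The \emph{graph} of $\G$ has an $i$-edge $\{p,p\rho_i\}$ whenever $p\rho_i\neq p$. We call $\G$ \emph{even} if it consists of even permutations.

\begin{proposition}[{\cite[Proposition 2E16]{ARP}}]\label{crit}
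An sggi with first label $o$ is a string C-group if and only if $L_b\cap R_a=\G_{[a,b]}$ whenever $a\le b+1$. It suffices that $R_{o+1}$ be a string C-group and that $L_b\cap R_{o+1}=\G_{[o+1,b]}$ for all $b$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 1.1]{CFLM}}]\label{aveiro}
If $n\geq12$, a string C-group for $A_n$ has rank at most $(n-1)/2$.
\end{theorem}

If the supports of two permutations meet in exactly one point, their commutator is a $3$-cycle. We use this together with the following standard fact.

\begin{lemma}\label{spread}
Suppose that $G\ge\Alt(\Delta)$ with $|\Delta|\ge3$, and that each generator of $G$ maps $\Delta$ to a set meeting $\Delta$. Then $G\ge\Alt(\Delta G)$.
\end{lemma}
\begin{proof}
The alternating groups on two intersecting sets of size at least three generate the alternating group on the union. So the largest $\Delta'\supseteq\Delta$ with $\Alt(\Delta')\le G$ is preserved by every generator.
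\end{proof}

\section{Building Blocks}\label{s3}

A \emph{piece} is a transitive even sggi $X$ with a \emph{root}, which is a point $v$ moved by the first generator and by no other. It is \emph{good} if it is a string C-group and $X\cap\Alt(vL_b)\le L_b$ for all $b$. This is the analogue for even groups of the hypothesis in Mixer's tail construction.

Two pieces are \emph{glued} by identifying their roots and listing the generators of the first in reverse order, followed by those of the second. The common point is a \emph{hinge}. Thus a hinge of a transitive even sggi is a point $v$ with $\supp L_k\cap\supp R_{k+1}=\{v\}$ for some $k$. Gluing a piece to a copy of itself gives a self-dual sggi.

Part (1) below, and the case $a\le k<b$ in the proof of (2), are essentially in~\cite[Section 3]{CM}. We need the converse statement as well, so we give a proof.

\begin{proposition}\label{glue}
Let $\G$ have a hinge $v$ between the labels $k$ and $k+1$.
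\begin{enumerate}
\item If $a\le k<b$, then $\G_{[a,b]}\ge\Alt(v\G_{[a,b]})$. In particular $\G=\Alt(\Omega)$.
\item $\G$ is a string C-group if and only if both pieces are good.
\end{enumerate}
\end{proposition}
\begin{proof}
The commutator $[\rho_k,\rho_{k+1}]$ is a $3$-cycle on $\{v\rho_k,v,v\rho_{k+1}\}$, and each generator fixes one of these points. So (1) follows from Lemma~\ref{spread}.

Let $a\le k<b$ and $\Delta=v\G_{[a,b]}$. By (1), $\G_{[a,b]}$ consists of the even permutations that preserve $\Delta$ and agree outside $\Delta$ with an element of $\G_{[a,k]}$ on the first piece and with an element of $\G_{[k+1,b]}$ on the second. Since $\Delta=vL_b\cap vR_a$, this description gives $L_b\cap R_a=\G_{[a,b]}$.

Now let $a,b>k$. The elements of $L_b$ supported on the second piece form the group $\Alt(v\G_{[k+1,b]})\,\G_{[k+1,b]}$. So the conditions $L_b\cap R_a=\G_{[a,b]}$ in this range say exactly that the second piece is good. The range $a,b\le k$ is dual, and $L_k\cap R_{k+1}=1$.
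\end{proof}

\begin{corollary}\label{hinge}
Let $\G$ be a transitive even string C-group. If a hinge cuts off a piece with $m$ labels and $N\ge7$ points, then $N\ge2m+2$. If two hinges enclose $g$ labels and $N$ points, both hinges included, then $N\ge2g+3$.
\end{corollary}
\begin{proof}
The involutions $(1\,2)(5\,6)$, $(2\,3)(4\,5)$, $(3\,4)(5\,6)$ generate the string C-group $A_5$ of the hemi-icosahedron, acting on six points (compare the examples for $A_{11}$ in~\cite{FLM}). It contains no $3$-cycle, so it is a good piece with root $1$. By Proposition~\ref{glue}, we may substitute it for the piece on either side of a hinge. This gives a string C-group of rank $m+3$ for $A_{N+5}$ in the first case, and of rank $g+6$ for $A_{N+10}$ in the second. Now apply Theorem~\ref{aveiro}.
\end{proof}

A \emph{ladder} is a sequence of generators $\rho_i=(x_{i-1}\,x_i)(y_{i-1}\,y_i)$, $s\le i\le t$, where all the points $x_i,y_i$ are distinct. The pairs $C_i=(x_i,y_i)$ are its \emph{columns}. To \emph{flip} a column is to interchange its two points.

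\begin{lemma}\label{sesqui}
Let $\tau,\rho_2,\dots,\rho_m$ be a ladder generating $\Sigma$, with $m\ge2$. Let $z$ be an involution that commutes with $\Sigma$ and preserves each column, and put $\rho_1=\tau z$. Then $\langle\rho_1,\dots,\rho_m\rangle=\Sigma\times\langle z\rangle$ is a string C-group. Its elements that preserve each column $C_i$ with $i>j$ form $\langle\rho_1,\dots,\rho_j\rangle$ if $j\ge2$, and $\langle\tau,z\rangle$ if $j=1$.
\end{lemma}
\begin{proof}
We have $(\rho_1\rho_2)^3=z$, and $\Sigma$ is the symmetric group on the columns. The claims follow, using Proposition~\ref{crit}.
\end{proof}

\begin{lemma}\label{closure}
Let $(x_1,y_1),\dots,(x_m,y_m)$ be columns, and let $H$ be a group each of whose elements either fixes all these points or flips all the columns. Put $(p,q)*h=(ph,qh)$ in the first case and $(p,q)*h=(qh,ph)$ in the second. Let $\mathcal O$ be a nonempty $*$-invariant set of ordered pairs of distinct points outside the columns, and let
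\[
K=\langle (p\,x_i)(q\,y_i):(p,q)\in\mathcal O,\ 1\le i\le m\rangle .
\]
Let $X$ be the set of first entries, and $Y$ the set of second entries, of the columns and the members of $\mathcal O$. The \emph{sides} are $X$ and $Y$ if these are disjoint; otherwise $X\cup Y$ is the only side. Then $H$ normalizes $K$, and the following hold.
\begin{enumerate}
\item \emph{(Matched case.)} Suppose that no two members of $\mathcal O$ share exactly one point. Then the involution $\alpha$ flipping all columns and members of $\mathcal O$ commutes with $KH$ on $X\cup Y$. The group $K$ consists of all even permutations of $X\cup Y$ that commute with $\alpha$ and preserve each side.
\item \emph{(Broken case.)} Otherwise, if $m\ge4$, then $K$ consists of all even permutations of $X\cup Y$ that preserve each side.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H$ permutes the generators of $K$, and the sides are the orbits of $K$. In (1), $K$ induces the symmetric group on the pairs. If there is only one side, then $\mathcal O$ contains some $(p,q)$ and $(q,p)$, so $K$ contains $(p\,q)(x_1\,y_1)$ and hence every even product of flips.

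In (2), two generators of $K$ have supports meeting in one point $p$, and their commutator is a $3$-cycle through $p$. Its conjugates under permutations of the columns generate an alternating group on at least five points. Each generator of $K$ moves only four points, so $K\ge\Alt(pK)$ by Lemma~\ref{spread}. If there is a second side, $K$ induces the symmetric group on it, and the claim follows.
\end{proof}

\section{Odd degree}\label{s4}

\begin{theorem}[\cite{CM}]\label{three}
For each $m\ge3$ there is a self-dual string C-group of rank $2m$ for $A_{4m+3}$, obtained by gluing a piece of rank $m$ and degree $2m+2$ to a copy of itself.
\end{theorem}

\begin{theorem}\label{one}
If $n\equiv1\pmod8$ and $n\ge17$, then $\sd(n)\ge(n-5)/2$.
\end{theorem}
\begin{proof}
For odd $m\ge1$, define an even sggi of rank $m+2$ on $2m+7$ points by
\begin{gather*}
\rho_0=(v\,u)(w_1\,w_2),\qquad \rho_1=(u\,x_0)(y_0\,w_1)(w_2\,w_3)\prod_{i=1}^m(x_i\,y_i),\\
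\rho_{i+1}=(x_{i-1}\,x_i)(y_{i-1}\,y_i)\quad(1\le i\le m).
\end{gather*}
It is a piece with root $v$. Lemma~\ref{sesqui} applies to $R_1$ with $\tau=(w_1\,x_0)(u\,y_0)$. It shows that $R_1$ is a string C-group and that $L_b\cap R_1=\G_{[1,b]}$ for $b\ge2$. For $b=1$ the same equality holds, because $L_1$ preserves $\{v,u,x_0\}$ while $\tau$ and $z$ do not. Also $\rho_0\notin R_1$. So the piece is a string C-group.

The element $(\rho_0\rho_1)^4$ is a $3$-cycle on $\{v,u,x_0\}$. Hence $L_b\ge\Alt(vL_b)$ for $b\ge1$ by Lemma~\ref{spread}, and the piece is good. Gluing two copies gives rank $2m+4$ and degree $4m+13$.
\end{proof}

\begin{theorem}\label{five}
If $n\equiv1\pmod4$ and $n\ge33$, then $\sd(n)\ge(n-15)/2$.
\end{theorem}
\begin{proof}
Let $M$ be generated by
\begin{align*}
\rho_0&=(1\,2)(5\,6)(7\,8)(9\,10)(11\,12)(16\,17),\\
\rho_1&=(2\,3)(4\,5)(6\,7)(8\,11)(9\,13)(10\,14)(15\,16)(17\,18),\\
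\rho_2&=(3\,4)(7\,9)(8\,10)(11\,12)(14\,15)(18\,19).
\end{align*}
It is self-dual by $(1\,19)(2\,18)(3\,17)(4\,16)(5\,15)(6\,14)(7\,10)$. The orbits of $\langle\rho_0,\rho_1\rangle$ have sizes $3,7,4,4,1$, so this group contains $\Alt(\{1,2,3\})$. As $M$ is transitive of prime degree, $M=A_{19}$. An sggi of rank three for a nonabelian simple group is a string C-group~\cite[Corollary 4.2]{CO}. Thus $M$ is a good piece with root $1$.

The piece in Theorem~\ref{three} is good by Proposition~\ref{glue}. Glue it to $M$. In the resulting string C-group, each $R_a$ contains the alternating group on the orbit of $19$. This holds by self-duality of $M$ when $a$ is a label of $M$, and by Proposition~\ref{glue}(1) otherwise. So its dual is a good piece with root $19$, and we can glue on a second copy of the piece from Theorem~\ref{three}. The result is self-dual, of rank $2m+3$ and degree $4m+21$.
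\end{proof}

\section{Even degree}\label{s5}

Here the core is a cycle. Let $(k,j)$ be one of $(4,3),(5,3),(6,5),(7,3)$, and let $m\ge1$ with $m\equiv k\pmod 2$. The points are the elements of $\mathbb Z_{2k}$, together with right columns $(x_i,y_i)$ and left columns $(x_i',y_i')$ for $1\le i\le m$. Put $(x_0,y_0)=(0,1)$ and $(x_0',y_0')=(j+1,j)$. Let $z$ flip the $m$ right columns and $z'$ the $m$ left columns. Define $\G$ by
\begin{align*}
\rho_{-1/2}&=(0\;1)(2\;3)\cdots(2k-2\;\,2k-1)\,z, & \rho_{i+1/2}&=(x_{i-1}\,x_i)(y_{i-1}\,y_i),\\
\rho_{1/2}&=(1\;2)(3\;4)\cdots(2k-1\;\,0)\,z', & \rho_{-i-1/2}&=(x'_{i-1}\,x'_i)(y'_{i-1}\,y'_i),
\end{align*}
where $1\le i\le m$.

\begin{theorem}\label{even}
The group $\G$ is a self-dual string C-group of rank $2m+2$ for $A_{2k+4m}$.
\end{theorem}
\begin{proof}
The group is an even sggi. The map $u\mapsto j+1-u$ on $\mathbb Z_{2k}$, together with the exchange of left and right columns, is a duality. The group $H=\langle\rho_{-1/2},\rho_{1/2}\rangle$ acts regularly on $\mathbb Z_{2k}$ and commutes there with $u\mapsto1-u$ and $u\mapsto 2j+1-u$. These two reflections also generate a regular group, since $\gcd(j,k)=1$.

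Write $R=R_{-1/2}$. Apply Lemma~\ref{closure} to $H$, the first $i$ right columns and the $*$-orbit of $(0,1)$, and call the resulting group $K_i$. Then $\G_{[-1/2,\,i+1/2]}=K_iH$. The pairs are the sets $\{u,1-u\}$, so we are in the matched case. The pair $\{k,k+1\}$ occurs in both orders when $k$ is odd, while for even $k$ there are two sides. We prove three claims.

\emph{(i) $R$ is a string C-group.} Lemma~\ref{sesqui} applies to $R_{1/2}$ with $\tau=(-1\;\,0)(1\;2)$. Neither $\tau$ nor $\tau\rho_{1/2}$ lies in $H$, because $H$ is regular on $\mathbb Z_{2k}$. The claim follows from Proposition~\ref{crit}.

\emph{(ii) $L_b\cap R=\G_{[-1/2,b]}$ for $b\ge\frac12$.} Let $g\in L_b\cap R$, and suppose first that $b=i+\frac12$ with $i\ge1$. Multiplying by an element of $H$, we may assume that $g\in K_m$. As $g\in L_b$, it fixes the right columns after the $i$th pointwise or flips them all. In the first case $g\in K_i$. In the second there is only one side, so $\rho_{-1/2}\in K_m$ and $g\rho_{-1/2}\in K_i$.

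Now let $b=\frac12$. Then $g$ preserves $\mathbb Z_{2k}$ and commutes there with both reflections, so it agrees there with an element of $H$. We may therefore assume that $g$ fixes $\mathbb Z_{2k}$ pointwise, so that $g\in\langle z,z'\rangle$. If $k$ is odd, then $z$ and $z'$ are odd, and $zz'=(\rho_{-1/2}\rho_{1/2})^k\in H$. If $k$ is even, then $g$ preserves both sides, so it does not flip the right columns. Dually it does not flip the left columns, and $g=1$.

\emph{(iii) $L_b\cap R_a=\G_{[a,b]}$ for $a\le-\frac32$ and $b\ge\frac32$.} Some $H$-conjugate of $\rho_{3/2}$ has support $\{j,1-j,x_1,y_1\}$, which meets $\supp\rho_{-3/2}$ only in $j$. This gives a $3$-cycle moving one point of the first left column and one of the first right column. Every generator fixes one of these two points. By Lemma~\ref{spread}, $\G_{[a,b]}\ge\Alt(\Delta)$, where $\Delta$ is the orbit containing $\mathbb Z_{2k}$. An element of $L_b\cap R_a$ agrees outside $\Delta$ with an element of $\langle z,z'\rangle$, and hence with an element of $H$. It is even, so it lies in $\G_{[a,b]}$.

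Claims (i) and (ii) and their duals give all the remaining conditions of Proposition~\ref{crit}. The proof of (iii) shows that $\G$ is the alternating group.
\end{proof}

\section{Ladders in high rank}\label{s6}

In this section $\G=\Alt(\Omega)$ is a string C-group with labels $0,\dots,r-1$, not necessarily self-dual. An $i$-edge is a \emph{fracture edge} if its ends lie in different $\G_i$-orbits. The label $i$ is a \emph{split} if there is exactly one such edge. If $|i-j|\ge2$, then $\rho_j$ permutes the fracture $i$-edges and reverses none of them.

\begin{lemma}\label{splits}
There are at most six splits.
\end{lemma}
\begin{proof}
Let $i$ be a split that is neither the first nor the last, with fracture edge $\{p,q\}$. The group $\G_i$ has two orbits. The fracture edge of a later split is fixed pointwise by $L_{i-1}$, and hence so is the $\G_i$-orbit $Q$ containing it. Dually, the other orbit $P$ is fixed pointwise by $R_{i+1}$. Say $p\in P$ and $q\in Q$.

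The supports of $\rho_{i-1}$ and $\rho_i\rho_{i+1}\rho_i$ meet only in $p$. The resulting $3$-cycle and its $L_{i-1}$-conjugates generate the alternating group on $P$ and one further point. By Lemma~\ref{spread}, $L_b\ge\Alt(pL_b)$ for all $b>i$. Dually, $R_a\ge\Alt(qR_a)$ for all $a<i$.

Suppose that there are at least seven splits. Let $k$ be the fourth, and use the notation above for $k$. From the second and sixth splits we get $L_k\ge\Alt(P\cup\{q\})$ and $R_{k+1}\ge\Alt(Q)$. Write $\rho_k=\lambda\,(p\,q)\,\mu$, with $\lambda$ supported in $P$ and $\mu$ in $Q$. Then $\mu\sigma\in L_k$ for some $\sigma$ supported in $P$. Hence
\[
[\mu,\rho_{k+1}]=[\mu\sigma,\rho_{k+1}]\in L_{k+1}\cap R_{k+1}=\langle\rho_{k+1}\rangle .
\]
This commutator cannot equal $\rho_{k+1}$, so it is trivial. Thus $\mu$ centralizes $R_{k+1}$, which is transitive on $Q$. As $\mu$ fixes $q$, we get $\mu=1$. Dually $\lambda=1$, and so $\rho_k$ is odd, a contradiction.
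\end{proof}

\begin{proposition}\label{ladder}
For every $m$ there is an $r_0$ such that, if $r\ge r_0$ and $n=|\Omega|\le2r+4$, then $\G$ has a ladder with $m$ generators.
\end{proposition}
\begin{proof}
Throughout, $o(r)$ refers to $r\to\infty$.

\emph{Step 1: layers.} The centralizer of a group with $c$ orbits has order at most $n^c$, and any $j$ of the generators generate a group of order at least $2^j$. Put $a=\lceil r^{2/3}\rceil$. Since $L_{a-2}$ centralizes $R_a$, the group $R_a$ has an orbit $P$ of size $O(r^{1/3}\log r)$. If $PL_b=\Omega$, then $L_b$ has at most $|P|$ orbits and is centralized by $R_{b+2}$. Hence $PL_b\ne\Omega$ for some $b=r-o(r)$.

Let the \emph{height} $h(p)$ be the largest label moving $p$. An $i$-edge either preserves height or joins heights $i$ and $i+1$. So the least and greatest heights $h_0,h_1$ on $P$ differ by $o(r)$. Define
\[
O_i=PL_i\quad\text{for } a\le i\le\min(b,h_0-2),\qquad O_i=\{p:h(p)\le i+1\}\quad\text{for } h_1-1\le i\le r-2 .
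\]
Each $O_i$ is preserved by every generator except possibly $\rho_{i+1}$. Within each range, call $N_i=O_i\setminus O_{i-1}$ a \emph{layer}, and call the $i$-edges leaving $O_{i-1}$ \emph{crossing}. They are fracture edges, and they join $N_{i-1}$ to $N_i$.

There are $r-o(r)$ layers, and they are nonempty because the graph is connected. The points of the first range have heights in $[h_0,h_1]$, so all the layers are disjoint. A layer $N_i$ of the first range is $R_{i+2}$-invariant with no fixed points, so it has at least two points.

\emph{Step 2: all but $o(r)$ layers have exactly two points.} The layers of the second range are the sets $T_j=\{p:h(p)=j\}$ with $j>h_1$. Since $n\le2r+4$, it suffices to show that only $o(r)$ of them are single points.

Suppose that $|T_j|=1$ and $j$ is not a split. Then some fracture $j$-edge lies inside a layer $T_u$ with $u>j$. Take $u$ maximal, and \emph{assign} $j$ to $u$. For $|T_u|\ge2$, let $w_u$ be $|T_u|-2$ minus the number of labels assigned to $u$.

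Suppose that $c\ge1$ labels $j\le u-2$ are assigned to $u$. By maximality, $\rho_u$ maps their chosen edges into $T_u$. These $c$ fracture edges have distinct labels, so they form a forest on the $\rho_u$-orbits contained in $T_u$. Hence there are at least $c+1$ such orbits. If $u<r-1$, then $T_u$ also contains an end of a crossing $u$-edge. So $w_u\ge c$ if $u<r-1$, and $w_u\ge c-1$ if $u=r-1$. If only $u-1$ is assigned to $u$, then $T_u$ contains its chosen edge and an end of a crossing $(u-1)$-edge, so $w_u\ge0$. Thus every $w_u\ge0$, and $\sum w_u=o(r)$ by Lemma~\ref{splits}.

After discarding $o(r)$ labels, we may therefore assume the following about each $j$ with $T_j=\{v\}$. It satisfies $h_1+1<j<r-3$, it is assigned to $j+1$, and $|T_{j+1}|=3$. Moreover $j-1$ is not a split, and $w_{j-1}$ and $w_{j+2}$ vanish when defined.

Write $T_{j+1}=\{v\rho_j,p,p'\}$, where $\{p,p'\}$ is the chosen edge. If all three points lay on crossing $(j+1)$-edges, then $w_{j+2}\ge1$. So we may assume that $\{v\rho_j,p\}$ is a $(j+1)$-edge. The $\langle\rho_j,\rho_{j+1}\rangle$-orbit of $v$ then has at least five points.

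Above height $j$, the only $\G_j$-orbits are $\{v\rho_j,p\}$ and the orbit of $p'$. The group $L_{j-1}$ fixes $p'$, and hence fixes its orbit pointwise. The group $L_{j-2}$ fixes $v$, and hence fixes $v\rho_j$. Suppose that $\rho_{j-1}$ interchanges $v\rho_j$ and $p$. As $\rho_{j-1}$ is even, the number of $(j-1)$-edges inside $T_{j-1}$ is even. If it is zero, then $j-1$ is a split. Otherwise $|T_{j-1}|\ge5$ and $w_{j-1}\ge1$. Both were excluded, so $L_{j-1}$ is trivial above height $j$, and $v$ is a hinge.

If there were three such labels, then for the middle one Proposition~\ref{glue}(1) would put the alternating group on the five points inside $L_{j+1}\cap R_j$. This group is dihedral, so at most two labels remain.

\emph{Step 3: regular labels.} In a run of consecutive layers of size two, at most one label has a single crossing edge. To see this, suppose that $i<j$ both do. A generator flipping one of $N_i,\dots,N_{j-1}$ commutes with all later, or all earlier, crossing generators, and so produces a second crossing $j$-edge or $i$-edge. Hence these layers contain only crossing edges, which form disjoint paths. Connectivity forces one path to contain both single edges, and the other points are then cut off.

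So all but $o(r)$ labels have two crossing edges joining layers of size two. For each label $i$ such that some $\G_i$-orbit meets no crossing $i$-edge, choose an $i$-edge leaving the union of the orbits that do meet one. The chosen edges and the crossing edges form a forest, so only $o(r)$ edges are chosen. We thus find an arbitrarily long interval $I$ of labels, each with two crossing edges and layers of size two, on which
\[
O_{i-1}=N_{i-1}L_{i-1},\qquad \Omega\setminus O_{i-1}=N_iR_{i+1}.
\]

\emph{Step 4: a ladder.} Let $k\in I$ be away from the ends of $I$. On the layers $N_i$ with $i\in I$ and $i\ge k+1$, the generator $\rho_k$ is trivial or flips them all. In the first case it is trivial outside $O_k$. The same alternative holds on the left, for $i\le k-2$ and $O_{k-2}$. If $\rho_k$ flips on neither side, it is the product of its two crossing edges.

Suppose that it flips on both sides. Let $z$ flip $N_{k-1}$ and $N_k$ and agree with $\rho_k$ elsewhere. Then $z$ commutes with $\rho_l$ for $|l-k|\ge2$. For $|l-k|\le1$, it commutes with $\rho_l$ on the layers $N_{k-3},\dots,N_{k+2}$. Both elements centralize $L_{k-3}$ and $R_{k+3}$, so they commute everywhere. Thus $z$ centralizes $\Alt(\Omega)$, which is impossible.

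Suppose that $\rho_k$ flips on exactly one side. The element $(\rho_k\rho_{k+1})^2$ has order three and is supported on $N_{k-1}\cup N_k\cup N_{k+1}$. Conjugate it within $\G_{[k-1,k+2]}$ so that it cycles $N_{k-2},N_{k+1},N_{k+2}$. Its commutator with $\rho_k$ then flips exactly two layers and fixes every other point. So for $j\ge k+2$ in $I$, the flip of $N_{j-1}$ and $N_j$ lies in $L_j$. Dually, it lies in $R_j$ for $j\le k-2$. It does not lie in $L_j\cap R_j=\langle\rho_j\rangle$. Hence any two labels of this kind differ by at most three, and a long part of $I$ is a ladder.
\end{proof}

\section{The upper bound}\label{s7}

In this section $\G=\Alt(\Omega)$ is a self-dual string C-group with $n=|\Omega|=2r+e$ and $e\le4$. We take $r$ so large that $\G$ has a ladder with $17$ generators. Our goal is to show that $r$ is even and $e\ge3$.

Choose the labels symmetric about $0$, so that they are integers exactly when $r$ is odd. There is an involution $\delta$ of $\Omega$ with $\delta\rho_k\delta=\rho_{-k}$ for all $k$. After applying $\delta$ if necessary, we have a ladder $\rho_s,\dots,\rho_t$ with $t-s=5$ and $t\le-3$.

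Every other generator commutes with all but at most one end of the ladder, so it fixes the inner columns $C_s,\dots,C_{t-1}$ pointwise or flips them all. Let $G$ be generated by an interval of labels containing $[s,t]$. Apply Lemma~\ref{closure} to the inner columns, the group $H$ generated by the other generators of $G$, and the $*$-orbits of $C_{s-1}$ and $C_t$. Then $G=KH$. We call $G$ \emph{matched} or \emph{broken} accordingly.

\begin{lemma}\label{orient}
The group $L_t$ is matched and contains no $3$-cycle. The group $L_{t-1}$ acts trivially on $\Omega^+=C_tR_{t+1}$.
\end{lemma}
\begin{proof}
The groups $L_{s-1}$ and $R_{t+1}$ commute, and preserve $C_t$ and $C_{s-1}$ respectively. So $C_{s-1}L_{s-1}$, the inner columns and $\Omega^+$ partition $\Omega$. For $G=\G$, the pairs coming from $C_{s-1}$ lie in the first set and already occur for $L_t$. Those coming from $C_t$ lie in $\Omega^+$ and already occur for $R_s$. As $\G$ is broken, so is $L_t$ or $R_s$. They are not both broken, since $L_t\cap R_s=\G_{[s,t]}$ contains no $3$-cycle.

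If $L_t$ is matched, it contains no $3$-cycle: it commutes with $\alpha$ on $C_tL_t$, and acts on the complement as a group of order at most two. The same holds for $R_s$. If $L_t$ were broken, then $R_{-t}\le R_s$ would contain a $3$-cycle, and $R_s$ would be broken too. So $L_t$ is matched and $R_s$ is broken. Then $R_{s+1}$ is broken with respect to the ladder $\rho_{s+1},\dots,\rho_t$. Its centralizer, which contains $L_{s-1}$, is therefore trivial on $C_tR_{s+1}$. The last claim follows.
\end{proof}

For $k\ge t-1$ put $O(k)=C_{t-1}L_k$ and $O'(-k)=O(k)\delta$. For $k\geq t$ put $N_k=O(k)\setminus O(k-1)$, so that $N_t=C_t$. Let $\ell(k)$ be the number of labels that are at most $k$. Call $k$ \emph{broken} if $k\ge t$ and $L_k$ is broken, and \emph{matched} otherwise. Every label after a broken one is broken. When $-k$ is broken we say that $R_k$ is broken, and its sides are the $\delta$-images of those of $L_{-k}$.

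For $t<k<-t$, the sets $O(k-1)$ and $O'(k+1)$ are $\G_k$-invariant. They are disjoint, because $L_{k-1}$ preserves $C_t\delta$, the group $R_{k+1}$ preserves $C_t$, and these groups commute.

\begin{lemma}\label{basic}
The following statements and their duals hold.
\begin{enumerate}
\item If $k$ is matched, each $\rho_i$ with $i\ge k+2$ acts on $O(k)$ as $1$ or $\alpha$. If moreover $k\ge t$, an even number of $k$-edges leave $O(k-1)$. If $k<0$ is matched, then $|O(k)|\ge2\ell(k)+2$.
\item If $k$ is broken, then $R_{k+2}$ acts trivially on $O(k)$.
\item Suppose that $L_{k+1}$ and $R_k$ are broken, and let $D\subseteq O(k+1)\cap O'(k)$ be an orbit of $\langle\rho_k,\rho_{k+1}\rangle$. Then $|D|\le4$. If $|D|=4$, then $\rho_k$ or $\rho_{k+1}$ interchanges two sides of $L_{k+1}$ or of $R_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (2) and the first two claims of (1) follow from Lemma~\ref{closure} and commutation.

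For the inequality in (1), consider the least label moving a point. It changes by at most one along an edge. By Lemma~\ref{orient}, the points for which it is at most $t$ lie in $O(t)$. Each value up to $t$ is attained on a nonempty $\alpha$-invariant set, and the smallest value is attained at least four times. So $|O(t)|\ge2\ell(t)+2$, and the case $k=t-1$ follows. Each later matched $N_k$ is nonempty and $\alpha$-invariant, which gives the other cases.

For (3), the sides of the two groups cut $D$ into one, two or four cells of equal size. Every even permutation of $D$ preserving each cell lies in $L_{k+1}\cap R_k=\langle\rho_k,\rho_{k+1}\rangle$. When $|D|\ge4$, this dihedral group induces no $3$-cycle on $D$, and no nontrivial permutation with more than two fixed points. So $|D|\ge4$ forces $|D|=4$ with more than one cell.
\end{proof}

\begin{lemma}\label{withhinge}
If $\G$ has a hinge, then $r$ is even and $e\ge3$.
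\end{lemma}
\begin{proof}
Let the hinge lie between $k$ and $k+1$. Then $L_{k+1}$ contains a $3$-cycle, so $k\ge t$, and dually $k+1\le -t$. Both pieces therefore have at least seven points. If $k=-\frac12$, Corollary~\ref{hinge} gives $n\ge2r+3$. Otherwise $\delta$ provides a second hinge, and Corollary~\ref{hinge} gives $n\ge2r+5$, contrary to $e\le4$.
\end{proof}

From now on we assume that $\G$ has no hinge. We count the points of
\[
Z=\Omega\setminus\bigl(O(t-1)\cup O'(1-t)\bigr).
\]
For $t<k<-t$, the \emph{$k$-parts} are $O(k-1)$, $O'(k+1)$ and the remaining $\G_k$-orbits. Let there be $f_k+1$ of them. The $k$-edges between different $k$-parts define a connected multigraph $G_k$. A $k$-edge from $O(k-1)$ to $O'(k+1)$ is \emph{direct}. The label $k$ is \emph{thin} if $f_k=1$ and there is only one direct edge.

Two points of $Z$ are \emph{equivalent} if they lie in the same $k$-part for every $k$. The \emph{spine classes} are $S_t=C_t$, $S_{-t-1}=C_t\delta$, and $S_k=O(k)\cap O'(k+1)$ for $t<k<-t-1$. Each is empty or an equivalence class, and a direct $k$-edge joins $S_{k-1}$ to $S_k$. If $f_k=1$, then $N_k=S_k$. Put $d_k=\max(|S_k|-1,0)$.

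Let $V$ be the space of real functions on $Z$ of the form $\sum F_k$, where $F_k$ is constant on each $k$-part. Along a $k$-edge only $F_k$ can change, and $G_k$ is connected, so $\dim V=1+\sum f_k$. A \emph{relation} is a linear combination of points on which every member of $V$ vanishes. The differences of points within spine classes span $\sum d_k$ dimensions of relations. Let $\eta$ be the dimension of the space of relations modulo these. Then
\begin{equation}\label{count}
|Z|=1+\sum f_k+\sum d_k+\eta .
\end{equation}
If $f_k=1$ and $k$ is not thin, then $d_{k-1},d_k\ge1$.

\begin{lemma}\label{thin}
No label is thin.
\end{lemma}
\begin{proof}
Suppose otherwise, and let $k\le0$ be the largest such thin label. Let its direct edge be $\{p,q\}$, with $p\in O(k-1)$. If $k=0$, then $\delta$ pairs off the other $0$-edges and $\rho_0$ is odd. So $k<0$.

By Lemma~\ref{basic}(1), $k$ is broken, and hence so are $R_k$ and $R_{k+1}$. Thus $L_{k-1}$ is trivial on $O'(k+1)$, and $O(k)=O(k-1)\cup\{q\}$. The point $q$ is moved exactly by $\rho_k$ and $\rho_{k+1}$. Write $\rho_k=\lambda\,(p\,q)\,\mu$, with $\lambda$ supported in $O(k-1)$ and $\mu$ in $O'(k+1)$. Put $q'=q\rho_{k+1}$. Lemma~\ref{basic}(3) applies to the $\langle\rho_k,\rho_{k+1}\rangle$-orbit $D$ of $q$.

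If $k=-\frac12$, then $\delta$ fixes $q$. If $\rho_{1/2}$ acts as $\alpha$ on $O(-\frac32)$, then $|D|\ge5$. Otherwise it is trivial there, so dually $\mu=1$, and $q$ is a hinge. Hence $k\le-1$. It follows that $R_{k+2}$ is broken and that $\mu$ is trivial on $O'(k+2)$.

We claim that $R_{k+1}$ has only one side. The two points of $C_t$ are joined by a path inside $O(k-1)$, and its labels are at most $k+1\le-k-1$. Applying $\delta$ shows that $R_{k+1}$ is transitive on $O'(k+1)$. If there are two sides, then some generator interchanges them. It moves $q$, so it is $\rho_{k+1}$. It also moves the points of $O'(k+3)$, so $-k-3$ is matched, which forces $k=-1$.

In that case put $M=\Omega\setminus(O(-2)\cup O'(2))$. The generator $\rho_0$ has no fixed points in $M$, and $\delta$ pairs off the $0$-edges outside $M$. So $4$ divides $|M|$. If $|M|=4$, then connectivity forces $M=\{q,q',q'\delta,q\delta\}$ with a $(-1)$-edge $\{q',q'\delta\}$, and $|D|\ge5$. Hence $|M|\ge8$. Since $-2$ is matched, $n\ge2(r-1)+8$, a contradiction. This proves the claim, and so $R_{k+1}\ge\Alt(O'(k+1))$.

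Next we show that $\mu=1$. The restriction of the commutator $(\rho_k\rho_{k+1})^2$ to $O(k+1)$ is even and preserves each side, so it lies in $L_{k+1}$. Its restriction to the complement therefore lies in $L_{k+1}\cap R_{k+1}=\langle\rho_{k+1}\rangle$. This restriction fixes $q$, so it is trivial. Thus $\mu$ commutes with $\rho_{k+1}$ outside $O(k+1)$.

The set $U=\supp\mu$ is $R_{k+2}$-invariant, and $O(k+1)\cap O'(k+1)\subseteq D$. If $q'\in U$, then $D=\{p,q,q',q'\mu\}$ and $U\cup\{q\}$ is $R_{k+1}$-invariant. This is impossible, as $U$ misses $O'(k+2)$. So $q'\notin U$. Then $U$ is $R_{k+1}$-invariant and misses $q$, so it is empty.

Since $q$ is not a hinge, $\rho_{k+1}$ is nontrivial on $O(k-1)$. So $k-1$ is matched, and $D=\{p\alpha,p,q,q'\}$. By Lemma~\ref{basic}(3), $L_{k+1}$ has two sides. The generator $\rho_k$ fixes $q'$, so it preserves the sides and is trivial on $O(k-2)$. As $\lambda$ is odd, $N_{k-1}$ contains an edge of $\lambda$ as well as $p$ and $p\alpha$. Hence $|O(k-1)|\ge2\ell(k)+2$.

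Finally, none of the $g=r-2\ell(k)$ labels strictly between $k$ and $-k$ is thin. The count~\eqref{count}, made for these labels alone, shows that at least $2g+1$ points lie outside $O(k-1)\cup O'(1-k)$. So $n\ge2r+5$, a contradiction.
\end{proof}

For $t<k<0$ put $m_k=f_k+d_{k-1}$, and let $E=\sum(m_k-2)$. By Lemma~\ref{thin}, every $m_k\ge2$. Recall that $d_t=1$. So if $f_k\ge2$ for some $k<0$, then the least such $k$ has $m_k\ge3$, and $E\ge1$. Since $|O(t-1)|\ge2\ell(t)$, equation~\eqref{count} and self-duality give
\begin{equation}\label{budget}
e\ge 1+2E+d_{-1/2}+\eta\quad(r\text{ even}),\qquad e\ge 2E+2d_0+f_0+\eta-1\quad(r\text{ odd}).
\end{equation}
We also record two facts.

\begin{itemize}
\item[(A)] \emph{If $f_k=1$ for all $k$, then some spine class has at least three points.} Otherwise $Z$ is the union of the spine classes, all of size two, and consecutive classes are joined by two direct edges. Flip all of them, and apply $\alpha$ and $\delta\alpha\delta$ on the two outer sets. The resulting permutation centralizes $\G$, which is impossible.
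\item[(B)] \emph{If $\eta=0$, every cycle of $G_k$ consists of two direct edges.} Indeed, the sum of the differences of the ends of its edges, taken around the cycle, is a relation. So all these ends lie in spine classes.
\end{itemize}

\begin{proposition}\label{upper}
The rank $r$ is even, and $e\ge3$.
\end{proposition}
\begin{proof}
Let $r$ be even. If some $f_k\ge2$, then $E\ge1$. Otherwise $d_{-1/2}\ge1$, and (A) gives $E\ge1$ or $d_{-1/2}\ge2$. In each case $e\ge3$ by~\eqref{budget}.

Now suppose that $r$ is odd. We have
\[
2E+2d_0+f_0+\eta\le5,\qquad E+d_0\ge1,\qquad d_{-1}=d_0 .
\]
So $f_0\le3$. Let $W$ be the complement of $O(-1)\cup O'(1)$. Since $\rho_0$ is even and commutes with $\delta$, the number of direct $0$-edges plus the number of $0$-edges inside $W$ is even.

Suppose that $f_0\ge2$, so that $E+d_0=1$. Then there is at most one direct $0$-edge. For otherwise $d_0=1$ and $E=0$, so $N_{-1}=S_{-1}$ has two points, both on direct edges, and no edge reaches $W$.

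Next let $W_0\subseteq W$ be a $\delta$-invariant $\G_0$-orbit. It splits into $a$ orbits of $L_{-1}$ and $a$ orbits of $R_1$, and each of the former meets each of the latter in the same number $c$ of points. The restriction of $V$ to $W_0$ has dimension at most $2a-1$. Therefore
\begin{equation}\label{grid}
\eta\ge a^2c-2a+1 .
\end{equation}
Note also that a $0$-edge at a fixed point of $\delta$ leads to another fixed point, and all such points lie in $W$.

\emph{Case 1: $f_0=3$.} Here $\eta=0$. If $\delta$ preserved the two orbits in $W$, they would be single points by~\eqref{grid}, and would be cut off from the rest of the graph. So $\delta$ fixes no vertex of $G_0$. By (B), $G_0$ is a tree, and so $\delta$ reverses exactly one of its edges. Then $\rho_0$ is odd, a contradiction.

\emph{Case 2: $f_0=2$.} Now $W$ is one orbit, and it is not a single point. By~\eqref{grid}, $\eta=1$ and $(a,c)$ is $(1,2)$ or $(2,1)$. Thus $W$ is a multiple edge or a square. In the square, $\delta$ fixes two opposite corners, and no two corners are equivalent. In particular the two fixed corners are not joined by a $0$-edge.

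In both cases exactly one point $w\in W$ is joined to a point $p\in O(-1)$, and $w\delta$ is joined to $p\delta$. There is no $0$-edge inside $W$, and so by parity there is no direct $0$-edge. Hence $\{p,w\}$ is the only edge leaving $O(-1)$, and $0$ is broken.

The group $L_{-2}$ commutes with $\rho_0$, so it fixes $p$ and $w$. Consequently $\rho_{-1}$ moves both, and dually $\rho_1$ is the only generator of $R_1$ acting on $W$. The $\langle\rho_{-1},\rho_0\rangle$-orbit of $w$ contains $p\rho_{-1}$, $p$, $w$ and $w\rho_{-1}$. It also contains $p\delta$ if $W$ is a multiple edge. By Lemma~\ref{basic}(3), $W$ is a square, and $\rho_{-1}$ has no fixed point in $O(0)$ or none in $O'(-1)$.

The corners $w$ and $w\rho_{-1}$ lie in different $(-1)$-parts, and neither lies in $O(-2)$. So $f_{-1}\ge2$, which forces $E=1$, $d_0=0$ and $f_{-1}=2$. The square accounts for $\eta$, so any two distinct equivalent points lie in a spine class. If $\rho_1$ moved $p$, then $p$ and $p\rho_1$ would be equivalent, and $d_{-1}\ge1$. Hence $\rho_1$ fixes $p$ and $\rho_{-1}$ fixes $p\delta$. It follows that $\rho_{-1}$ has no fixed point in $O(0)$.

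The three $(-1)$-parts are now $O(-2)$, $\{p,w,w\rho_1\}$ and $O'(0)$, and $N_{-1}=\{p\}$. Each point of $N_{-2}$ other than $p\rho_{-1}$ is moved by $\rho_{-1}$ to an equivalent point. So $N_{-2}=S_{-2}$, and this set has odd size. All points outside $O(-2)$ lie in $O'(-1)$, so $f_{-2}=1$. Since $-2$ is not thin, $|S_{-2}|\ge3$. Then $m_{-1}\ge4$, contradicting $E=1$.

\emph{Case 3: $f_k=1$ for all $k$.} Here $E+d_0\le2$ and $d_0\ge1$. By (A), there is exactly one negative $k$ with $|S_k|\ne2$, and $|S_k|=3$. The labels $k$ and $k+1$ each have exactly two direct edges; for the label $0$ this follows from parity. Let $A$ and $B$ be the sets of their ends in $S_k$.

Since $S_k\subseteq O(k)$, some generator of $L_k$ moves the point of $S_k\setminus A$. It must be $\rho_{k-1}$. This generator preserves $B$, so it acts on $S_k$ as the transposition of $B$, and $B\ne A$. Similarly $\rho_{k+2}$ acts as the transposition of $A$. These two generators then fail to commute.

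\emph{Case 4: $f_0=1$ and some $f_k\ge2$.} Here $E=d_0=1$ and $\eta=0$. Let $k$ be the largest negative label with $f_k\ge2$. Then $f_k=2$, and the third $k$-part $W_k$ lies in $O(k)$, because $f_{k+1}=1$. The classes $S_k,\dots,S_{-k-1}$ have size two, and consecutive ones are joined by two direct edges.

Suppose that some $\rho_i$ with $i<k$ flips $S_k$. Then it flips $S_{-k-1}$, so $\rho_{-i}$ flips $S_k$. By Lemma~\ref{basic}, $\rho_{-i}$ acts as $\alpha$ on $O(k)$. It therefore moves the points of $W_k$ to equivalent points, contrary to $\eta=0$.

So $L_{k-1}$ fixes $S_k$ pointwise. As $S_k\subseteq O(k)$, each point of $S_k$ lies on a $k$-edge that begins a route in $G_k$ to $O(k-1)$. By (B), both edges are direct. Hence $m_k\ge3$, and so $k$ is also the least label with $f_k\ge2$. Thus $N_{k-1}=S_{k-1}$ has exactly two points. All $k$-edges leaving $O(k-1)$ or $S_k$ are now direct, which contradicts $W_k\subseteq O(k)$.
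\end{proof}

\section{Main Theorem}\label{s8}

\begin{theorem}\label{main}
Put $b(n)=2\lfloor (n-3)/4\rfloor$. For all sufficiently large $n$,
\[
\begin{array}{rl}
\sd(n)=b(n) & \text{if } n\equiv0,1,3,6,7\pmod8,\\[2pt]
b(n)-2\le\sd(n)\le b(n) & \text{if } n\equiv2,4\pmod8,\\[2pt]
b(n)-5\le\sd(n)\le b(n) & \text{if } n\equiv5\pmod8 .
\end{array}
\]
The lower bounds hold for all $n\ge30$.
\end{theorem}
\begin{proof}
Let $r$ be the rank of a self-dual string C-group for $A_n$, with $n$ large. By Lemma~\ref{withhinge} and Proposition~\ref{upper}, $n\ge2r+3$ if $r$ is even, and $n\ge2r+5$ if $r$ is odd. In either case $r\le b(n)$.

The lower bounds come from Theorem~\ref{three} for $n\equiv3,7$, from Theorem~\ref{one} for $n\equiv1$, and from Theorem~\ref{five} for $n\equiv5\pmod 8$. Theorem~\ref{even} with $k=4,5,6,7$ covers $n\equiv0,6,4,2\pmod8$ respectively.
\end{proof}

\begin{corollary}
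For all sufficiently large $n$, no string C-group of highest rank for $A_n$ is self-dual. The highest self-dual rank is $n/2-O(1)$.
\end{corollary}

The examples in Theorems~\ref{one} and~\ref{even} attain the values of $\sd(n)$ computed in~\cite{CM} for $n=14,16,17$ and $18$. Two questions remain open. The first is the exact value of $\sd(n)$ for $n\equiv2,4,5\pmod8$; the value $\sd(18)=4$ shows that $b(n)$ need not be attained. The second is whether the upper bound holds for every $n\ge13$. Our proof needs $n$ to be large only in Proposition~\ref{ladder}, and we have not computed the threshold.

\end{document}
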